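\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Blow up by sideways evolution]{Blow up for charge one
equivariant critical wave maps by sideways evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35L71, 35B44}
\keywords{Wave maps, blow up, sideways Cauchy problem, d'Alembert's
formula}

\begin{abstract}
We give a short proof of the theorem of Krieger, Schlag and Tataru on
co-rotational wave maps $\R^{2+1}\to S^2$ of class $H^{1+\nu-}$ which
concentrate the harmonic map $Q(r)=2\arctan r$ at the rate
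$\lambda(t)=t^{-1-\nu}$. We prescribe $u_r(t,0)=2\lambda(t)$ on the
axis and solve the equation with the radius as the evolution variable.
This yields an exact solution in the light cone, which is estimated by
d'Alembert's formula. No hierarchy of approximate solutions, spectral
theory or modulation theory is needed, and every $\nu>0$ is allowed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A wave map $U:\R^{2+1}\to S^2\subset\R^3$ is a critical point of the
action $\int(|\nabla_xU|^2-|U_t|^2)\,dx\,dt$. This paper concerns wave
maps of co-rotation index one, which in polar coordinates have the
form
\[
U=(\sin u\cos\theta,\ \sin u\sin\theta,\ \cos u),\qquad u=u(t,r).
\]
For these the Euler--Lagrange system is the single equation
\begin{equation}\label{eq:wm}
-u_{tt}+u_{rr}+\frac{u_r}{r}=\frac{f(u)}{r^2},\qquad
f(u)=\frac12\sin(2u).
\end{equation}
The energy in the disc of radius $\rho$ is
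\[
\calE(u;\rho)(t)=\frac12\int_0^\rho
\Big[u_t^2+u_r^2+\frac{\sin^2u}{r^2}\Big]\,r\,dr .
\]
The total energy is conserved and scale invariant, so the problem is
{\it energy critical}. The ground state is the harmonic map
$Q(r)=2\arctan r$, which has energy~$2$.

The Cauchy theory for \eqref{eq:wm} is due to Shatah and
Tahvildar-Zadeh \cite{ShTah}. Struwe \cite{Str} showed that a
singularity can only form through the concentration of a harmonic map
at the origin; see \cite{DKMM}, \cite{JeLa} for the full soliton
resolution. That singularities do form was proved by Krieger, Schlag
and Tataru \cite{KST} for \eqref{eq:wm}, and by Rodnianski and
Sterbenz \cite{RoSt} for co-rotation index at least four. Rapha\"el
and Rodnianski \cite{RaRo} then found a stable blow-up regime for
every index. Recent constructions from smooth data include those of
Jeong \cite{Jeo}, with quantized rates, and of Colbrook \cite{Col},
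for targets without symmetry.

The solutions of \cite{KST} are close to $Q(\lambda(t)r)$ with
$\lambda(t)=t^{-1-\nu}$ and $\nu>\frac12$. They are obtained in two
stages. An approximate solution of arbitrarily high order is built
from alternating corrections near the origin and near the light cone.
The remaining error is then removed with the help of the distorted
Fourier transform of the linearized operator. Gao and Krieger
\cite{GaoKr} refined this scheme to reach all $\nu>0$. Jendrej, Lawrie
and Rodriguez \cite{JLR} found a different approach, based on
modulation and energy estimates. It produces solutions in the energy
class with $\lambda(t)\asymp t^{-1-\nu}|\log t|$, $\nu>\frac92$, and
they indicate how pure powers can be reached when $\nu$ is large.

Our purpose is to give an elementary proof of the main theorem of
\cite{KST}, in the range of \cite{GaoKr}. As in those papers, the
singularity forms as $t$ decreases to $0$. We write
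$\calE_{\rm loc}(u)(t)=\calE(u;t)(t)$ for the energy inside the light
cone.

\begin{theorem}\label{Main}
Let $\nu>0$ and $\lambda(t)=t^{-1-\nu}$. For every sufficiently small
$t_0>0$ there is a solution $u$ of \eqref{eq:wm} on
$(0,t_0]\times[0,\infty)$ such that
\[
u(t,r)=Q(\lambda(t)r)+u^e(t,r),\qquad 0\le r\le t,
\]
and the following statements hold.

a) The function $u^e$ is smooth for $r<t$ and vanishes to third order
at $r=0$. In particular, $u(t,0)=0$ and $u_r(t,0)=2\lambda(t)$.
Moreover,\footnote{Here $C^{\beta-}$ means $C^\gamma$ on compact
subsets for each $\gamma<\beta$. As in \cite{KST}, regularity at the
axis refers to the variables $(t,r)$. The equivariant function
$e^{i\theta}u^e$ is smooth in $(t,x)$ there.}
\[
u^e\in C^{\nu+\frac12-}(\{0<t\le t_0,\ 0\le r\le t\}),\qquad
\calE_{\rm loc}(u^e)(t)\lesssim(t\lambda(t))^{-2}|\log t|^2 .
\]

b) The associated map $U$ equals $U_\infty=(0,0,-1)$ for $r\ge3t_0$,
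and for all $s<1+\nu$,
\[
(U-U_\infty,U_t)\in C\big((0,t_0];H^s(\R^2)\times H^{s-1}(\R^2)\big).
\]

c) As $t\to0$ we have $\calE_{\rm loc}(u)(t)\to2$ and, for each $A>0$,
\[
\calE\big(u;A/\lambda(t)\big)(t)\to\frac{2A^2}{1+A^2}.
\]
Thus the energy in the cone concentrates in the region
$r\lesssim1/\lambda(t)$, and $u$ blows up at $r=t=0$.
\end{theorem}

Theorem~1.1 of \cite{KST} asserts, for $\nu>\frac12$ and a given large
$N$, a decomposition $u=Q(\lambda r)+u^e+\eps$ of an $H^{1+\nu-}$
blow-up solution. There $u^e$ has the two properties displayed in~a),
while
\[
\eps\in t^NH^{1+\nu-}_{\rm loc},\qquad
\eps_t\in t^{N-1}H^{\nu-}_{\rm loc},\qquad
\calE_{\rm loc}(\eps)(t)\lesssim t^N .
\]
Theorem~\ref{Main} gives this for all $N$ at once, with $\eps=0$. Our
solution also agrees to all orders with the approximate solutions of
\cite{KST}, see Remark~\ref{rem:compare}.

The proof rests on the following observation. Equation \eqref{eq:wm}
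is hyperbolic in the $r$ direction as well as in the $t$ direction. If
$r$ is taken as the evolution variable, then {\it the domain of
determinacy of the half axis $\{r=0,\ t>0\}$ is exactly the cone
$\{r<t\}$}. We may therefore impose the rate as a Cauchy datum,
$u_r(t,0)=2\lambda(t)$. In this direction the bubble is not a
persistent potential. It is a layer at $r\asymp1/\lambda$ which the
evolution crosses only once, at the cost of a bounded factor. For this
reason no spectral information is required.

Exchanging the roles of space and time is a familiar device in the
control theory of one-dimensional waves \cite{Zua}, \cite{SaZu}. For
the free radial wave equation, prescribing data on the axis is the
classical singular Cauchy problem for the Euler--Poisson--Darboux
equation \cite{DiWe}, \cite{Wei}. The normalization $u^e=O(r^3)$ is
taken from \cite{KST}, where each successive correction solves a
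linear ordinary differential equation with zero Cauchy data at $r=0$.
What seems to be new is that this condition can be imposed on the
nonlinear wave equation itself, and that it then replaces both stages
of the construction.

In Section~\ref{sec:side} we obtain a smooth solution in the open cone
from a contraction in the supremum norm. We estimate it for $r\le t/2$
in Section~\ref{sec:int}, and for $t/2\le r<t$ in
Section~\ref{sec:cone}. In Section~\ref{sec:proof} we continue it
across the cone and deduce the theorem. Apart from calculus, we use
only the one-dimensional wave equation and the standard product and
composition estimates in $H^s(\R)$.

Finally, the only properties of $\lambda$ which matter below are
$\lambda\asymp t^{-1-\nu}$ and $|(t\partial_t)^k\lambda|\le
C_k\lambda$ for all $k$. Hence the theorem also holds for rates such
as $t^{-1-\nu}(2+\sin\log t)$. Rates which are not pure powers were
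constructed for the quintic wave equation in \cite{DHKS}.

Implicit constants may depend on $\nu$, on the number of derivatives
taken, and on the exponent $\gamma$ introduced in
Section~\ref{sec:cone}.

\section{The sideways equation}
\label{sec:side}

In this section we construct the solution in the open cone. It is
convenient to allow negative $r$, so we set
$\calC=\{(t,r):|r|<t\}$ and $u_0(t,r)=Q(\lambda(t)r)$.

\begin{proposition}\label{prop:exist}
There is a function $h\in C^\infty(\calC)$, even in $r$, such that
$u=u_0+r^3h$ solves \eqref{eq:wm} for $0<r<t$.
\end{proposition}

The profile $u_0$ satisfies
\[
r\partial_ru_0=\sin u_0=\frac{2\lambda r}{1+\lambda^2r^2},\qquad
t\partial_tu_0=\frac{t\lambda'}{\lambda}\sin u_0 .
\]
It follows that $(r\partial_r)^2u_0=f(u_0)$ and that
\begin{equation}\label{eq:u0}
|(r\partial_r)^j(t\partial_t)^ku_0|\lesssim\sin u_0,\qquad
j+k\ge1,\quad r\ge0 .
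\end{equation}
We write $f(u_0+w)-f(u_0)=V[w]\,w$, where
\[
V[w]=\int_0^1\cos(2u_0+2\xi w)\,d\xi .
\]
Then $u=u_0+w$ solves \eqref{eq:wm} if and only if
\begin{equation}\label{eq:lin}
-w_{tt}+w_{rr}+\frac{w_r}{r}-\frac{V}{r^2}\,w=g
\end{equation}
holds with $V=V[w]$ and $g=\partial_t^2u_0$.

To put \eqref{eq:lin} in integral form we use the operator
\[
TF(t,r)=\frac12\int_0^1\int_{|\tau|\le1-\sigma}
\sigma^{\frac32}F(t+\tau r,\sigma r)\,d\tau\,d\sigma
\]
and the compact diamonds
\[
D=D(t_1,\rho)=\{(t,r):|t-t_1|+|r|\le\rho\},\qquad0<\rho<t_1,
\]
whose interiors cover $\calC$. If $(t,r)\in D$, then
$(t+\tau r,\sigma r)\in D$ whenever $|\tau|+\sigma\le1$ and
$\sigma\ge0$. Thus $T$ acts on functions on $D$. We put
$D^+=D\cap\{r>0\}$ and
$|F|_k=\max_{|\alpha|=k}\sup_D|\partial^\alpha F|$.

\begin{lemma}\label{lem:T}
a) The operator $T$ preserves smoothness on $D$ and evenness in $r$,
and $|TF|_k\le\frac4{35}|F|_k$ for all $k\ge0$.

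b) Let $h$, $V$ and $g/r$ be smooth on $D$. Then $w=r^3h$ solves
\eqref{eq:lin} in $D^+$ if and only if
\begin{equation}\label{eq:int}
h=TF\quad\text{in }D^+,\qquad\text{where}\quad
F=\Big(V-\frac14\Big)h+\frac gr .
\end{equation}
\end{lemma}

\begin{proof}
a) The measure defining $T$ is positive and symmetric in $\tau$, with
mass $\int_0^1\sigma^{3/2}(1-\sigma)\,d\sigma=\frac4{35}$. Under the
integral sign $\partial_t$ is unchanged, while $\partial_r$ becomes
$\tau\partial_t+\sigma\partial_r$, and $|\tau|+\sigma\le1$.

b) The function $z=r^{1/2}w=r^{7/2}h$ is $C^2$ up to $r=0$ and has
zero Cauchy data there. Since
\begin{equation}\label{eq:conj}
(\partial_r^2-\partial_t^2)(r^{\frac12}w)
=r^{\frac12}\Big(-w_{tt}+w_{rr}+\frac{w_r}r-\frac{w}{4r^2}\Big),
\end{equation}
equation \eqref{eq:lin} reads $z_{rr}-z_{tt}=r^{3/2}F$. By
d'Alembert's formula, with $r$ as the time, this is equivalent to
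\[
z(t,r)=\frac12\int_0^r\int_{|t'-t|\le r-r'}
(r')^{\frac32}F(t',r')\,dt'\,dr'=r^{\frac72}\,TF(t,r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
By the lemma it suffices to solve $h=T\Phi(\cdot,h)$, where
\[
\Phi(t,r,h)=\Big(V[r^3h]-\frac14\Big)h+\frac{\partial_t^2u_0}{r}.
\]
As $u_0$ is smooth and odd in $r$, the function $\Phi$ is smooth on
$\calC\times\R$ and even in $r$. Furthermore,
\[
|\partial_h\Phi|=\Big|\cos(2u_0+2r^3h)-\frac14\Big|\le\frac54 .
\]
Hence $h\mapsto T\Phi(\cdot,h)$ is a contraction of $C(D)$ with
constant $\frac4{35}\cdot\frac54=\frac17$, for every diamond $D$. The
iterates $h_0=0$, $h_{n+1}=T\Phi(\cdot,h_n)$ are smooth on $\calC$ and
even in $r$, and they converge locally uniformly to a fixed point $h$.

Fix $D$ and $k\ge1$, and suppose that the derivatives of $h_n$ of
order less than $k$ are bounded on $D$ uniformly in $n$. For
$|\alpha|=k$ the chain rule gives
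$\partial^\alpha[\Phi(\cdot,h_n)]=\partial_h\Phi\,\partial^\alpha
h_n+O(1)$. Therefore $|h_{n+1}|_k\le\frac17|h_n|_k+C(k,D)$, and
$|h_n|_k$ is bounded as well. By induction on $k$ and the
Arzel\`a--Ascoli theorem, $h$ is smooth.
\end{proof}

\begin{remark}\label{rem:compare}
Suppose that $u_0+r^3\tilde h$ solves \eqref{eq:wm} up to an error
$e$. Then $\tilde h=T(\Phi(\cdot,\tilde h)+e/r)$, so
$\sup_{D^+}|h-\tilde h|\le\frac2{15}\sup_{D^+}|e/r|$ for every $D$.
The approximate solutions $u_{2k-1}$ of \cite[Section~2]{KST} have
this form, with $e/r=O(t^{(2k-1)\nu-3}|\log t|^{2k-1})$. For large $k$
and small $t$ we conclude that
\[
|u-u_{2k-1}|\lesssim_k t^{(2k-1)\nu}|\log t|^{2k-1},\qquad0\le r<t .
\]
Thus the renormalization procedure of \cite{KST} computes the
asymptotic expansion of $u$. This remark is not used below.
\end{remark}

\section{The interior region}
\label{sec:int}

From now on $u=u_0+w$, $w=r^3h$, is the solution given by
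Proposition~\ref{prop:exist}. The aim of this section is to show that
$w$ is small for $r\le t/2$.

\begin{proposition}\label{prop:int}
There is $t_*\in(0,\frac14]$, depending only on $\nu$, such that for
all $j,k\ge0$,
\begin{equation}\label{eq:intbd}
|(r\partial_r)^j(t\partial_t)^kw|\lesssim r\,t^{\nu-1}|\log t|,\qquad
0\le r\le t/2,\quad0<t\le t_* .
\end{equation}
\end{proposition}

The main point is the following linear estimate. It says that once the
bubble has been crossed, $w/r$ grows by at most a fixed amount each
time $r$ is doubled.

\begin{lemma}\label{lem:double}
Let $\mu,M>0$ and $\phi(r)=\mu r/(\mu^2+r^2)$. Let $w=r^3h$ be any
solution of \eqref{eq:lin} in $D^+$, with $h$, $V$ and $g/r$ smooth on
$D$. Assume that in $D^+$
\[
|V|\le1,\qquad V\ge-\tfrac12\ \text{ for }r\ge\mu,\qquad|g|\le M\phi .
\]
Then $|w|\le CM\mu\,r\log(1+r^2/\mu^2)$ in $D^+$, with an absolute
constant $C$.
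\end{lemma}

\begin{proof}
By linearity we may assume $M\mu=1$, so that $|g/r|\le\mu^{-2}$ and
$|rg|\le1$. From \eqref{eq:int} we get
$\sup|h|\le\frac17\sup|h|+\frac4{35}\mu^{-2}$, the suprema being over
$D^+$. Hence $v=w/r=r^2h$ satisfies $|v|\le r^2/\mu^2$. This proves
the lemma for $r\le\mu$.

For $r\ge\mu$ we have $|V-\frac14|\le\frac34$. For $r\le\mu$ we have
$|V-\frac14|\le\frac54$ and $|v|\le1$. In both cases
\[
|r^2F|=\big|(V-\tfrac14)v+rg\big|\le\tfrac34(|v|+2).
\]
Let $m(\rho)$ be the supremum of $|v|$ over $D^+\cap\{r\le\rho\}$. It
is finite and nondecreasing in $\rho$. Multiplying \eqref{eq:int} by
$r^2$ we obtain
\[
m(\rho)\le\int_0^1\big(m(\sigma\rho)+2\big)\,
\tfrac34(1-\sigma)\sigma^{-\frac12}\,d\sigma .
\]
The weight $\frac34(1-\sigma)\sigma^{-1/2}$ has integral exactly one.
Since it is decreasing, at least half of its mass lies in
$(0,\frac12]$. Therefore
\[
m(\rho)\le\tfrac12m(\rho/2)+\tfrac12m(\rho)+2,
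\qquad\text{that is,}\qquad m(\rho)\le m(\rho/2)+4 .
\]
As $m(\mu)\le1$, we find $m(2^n\mu)\le1+4n$ for all $n\ge0$. This
proves the lemma for $r\ge\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:int}]
Let $0<t_1\le\frac14$, $D=D(t_1,t_1/2)$ and $\mu=24/\min_D\lambda$.
All constants below are independent of $t_1$. We have
$\mu\asymp t_1^{1+\nu}$, and in $D^+$ we have $t\asymp t_1$ and
$\sin u_0\asymp\phi$. The choice of $\mu$ ensures that
\begin{equation}\label{eq:past}
0\le\sin u_0\le\frac2{\lambda r}\le\frac1{12}\qquad
\text{in }D\cap\{r\ge\mu\}.
\end{equation}
We shall compare $w$ with the function
\begin{equation}\label{eq:W}
W=t_1^{-2}\mu\,r\log(1+r^2/\mu^2)\lesssim r\,t_1^{\nu-1}|\log t_1|
\lesssim t_1^\nu|\log t_1| .
\end{equation}

\medskip
{\bf Step 1:} {\em We have $|w|\lesssim W$ in $D^+$.}

\smallskip\noindent
Clearly $|V[w]|\le1$, and
\[
V[w]=\cos(2u_0)\frac{\sin(2w)}{2w}-\sin(2u_0)\frac{\sin^2w}{w}.
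\]
For all real $x$ we have $\sin^2x\le|x|$ and
\begin{equation}\label{eq:sinc}
-\frac13\le\frac{\sin x}x\le1 .
\end{equation}
If $r\ge\mu$, then \eqref{eq:past} gives $\cos(2u_0)\ge0$ and
$|\sin(2u_0)|\le\frac16$. Hence
$V[w]\ge-\frac13-\frac16=-\frac12$ there, whatever the size of $w$.
Also $|\partial_t^2u_0|\lesssim t_1^{-2}\phi$ by \eqref{eq:u0}.
Lemma~\ref{lem:double} now yields $|w|\lesssim W$.

Using \eqref{eq:W}, we fix $t_*$ so that $|w|\le\frac12$ in $D^+$
whenever $t_1\le t_*$, and we assume $t_1\le t_*$ from here on. For
$r\ge\mu$ it follows that $|\sin u|\le\frac7{12}$, and so
$\cos(2u)\ge0$.

\medskip
{\bf Step 2:} {\em We have $|\partial_t^kw|\lesssim t_1^{-k}W$ in $D^+$
for all $k$.}

\smallskip\noindent
Let $k\ge1$ and assume the bound for all lower orders. We start from
the identity
\[
\partial_t[f(u)-f(u_0)]
=(1-2\sin^2u)\,w_t-2\sin(u+u_0)\sin(w)\,\partial_tu_0 .
\]
It shows that $\partial_t^kw=r^3\partial_t^kh$ solves \eqref{eq:lin}
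with $V=\cos(2u)$ and $g=\partial_t^{k+2}u_0-2r^{-2}E_k$, where
\[
E_k=\sum_{i=1}^{k-1}\binom{k-1}{i}\partial_t^i(\sin^2u)\,
\partial_t^{k-i}w
+\partial_t^{k-1}\big[\sin(u+u_0)\sin(w)\,\partial_tu_0\big].
\]
Each term of $E_k$ is $r^3$ times a smooth function, so $g/r$ is
smooth. Only derivatives of $w$ of order less than $k$ occur in $E_k$.
For $0\le i<k$, the induction hypothesis, \eqref{eq:u0} and the bound
$\phi+W\lesssim1$ give
\begin{gather*}
|\partial_t^i\sin u|+|\partial_t^i\sin(u+u_0)|
+t_1|\partial_t^{i+1}u_0|\lesssim t_1^{-i}(\phi+W),\\
|\partial_t^i\sin w|\lesssim t_1^{-i}W .
\end{gather*}
Hence $|E_k|\lesssim t_1^{-k}(\phi+W)^2W$. From the definitions of
$\phi$ and $W$,
\begin{gather*}
r^{-2}W\lesssim t_1^{-2}\phi\,\log(2+r/\mu),\\
(\phi+W)^2\log(2+r/\mu)\lesssim1+t_1^{2\nu}|\log t_1|^3\lesssim1 .
\end{gather*}
We conclude that $|g|\lesssim t_1^{-k-2}\phi$. Since $V\ge0$ for
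$r\ge\mu$, Lemma~\ref{lem:double} closes the induction.

\medskip
{\bf Step 3:} {\em The radial derivatives.}

\smallskip\noindent
The diamond $D$ contains the segment $t=t_1$, $0\le r\le t_1/2$. So
Step~2 and \eqref{eq:W} prove \eqref{eq:intbd} for $j=0$ and all $k$.
Suppose that \eqref{eq:intbd} holds for $j\le J$ and all $k$. We write
the equation for $w$ as
\[
(r\partial_r)^2w=\frac{r^2}{t^2}\,(t\partial_t)(t\partial_t-1)(w+u_0)
+V[w]\,w
\]
and apply $(r\partial_r)^J(t\partial_t)^k$. The derivatives of $V[w]$
which arise are bounded, by \eqref{eq:u0} and the induction
hypothesis. Since $r^2t^{-2}\sin u_0\lesssim rt^{\nu-1}$, the
right-hand side is $O(rt^{\nu-1}|\log t|)$. This is \eqref{eq:intbd}
for $j=J+2$. Integrating it from $r=0$ with respect to $dr/r$ gives
\eqref{eq:intbd} for $j=J+1$.
\end{proof}

\section{The region near the cone}
\label{sec:cone}

Here we propagate the bounds of the previous section from the line
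$r=t/2$ to the cone $r=t$. We write $x_+=\max(x,0)$.

\begin{proposition}\label{prop:cone}
Let $\frac12<\gamma<\nu+\frac12$, with $\gamma$ not an integer. Then
for all $\alpha$,
\begin{equation}\label{eq:conebd}
|\partial_{t,r}^\alpha w|\lesssim t^{\nu-|\alpha|}|\log t|\,
\Big(1-\frac rt\Big)^{-(|\alpha|-\gamma)_+},\qquad
\frac t2\le r<t,\quad t\le\frac{t_*}2 .
\end{equation}
\end{proposition}

\begin{proof}
For $t/2\le r\le t\le1$ the function
$u_0-\pi=-2\arctan(1/(\lambda r))$ satisfies
$|\partial^\alpha(u_0-\pi)|\lesssim t^{\nu-|\alpha|}$. It therefore
suffices to prove \eqref{eq:conebd} for $y=u-\pi$ in place of $w$. By
\eqref{eq:conj}, equation \eqref{eq:wm} is equivalent to the following
equation for $z=r^{1/2}y$:
\begin{equation}\label{eq:z}
z_{rr}-z_{tt}=G(r,z):=r^{-\frac32}f(r^{-\frac12}z)-\frac{z}{4r^2}.
\end{equation}
In the null coordinates $p=t-r$, $q=t+r$ this becomes
\[
z_{pq}=\Gamma:=-\frac{c(y)\,z}{(q-p)^2},\qquad
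c(y)=\frac{\sin(2y)}{2y}-\frac14 .
\]
All derivatives of $c$ are bounded, and $|c|\le\frac34$ by
\eqref{eq:sinc}. For the rest of this proof, functions are written in
terms of $(p,q)$.

The region $t/2\le r<t$ is given by $0<3p\le q$. In it we have
$q\asymp t\asymp r$ and $p/q\asymp1-r/t$. Fix $0<q_1\le t_*$ and set
\[
\Omega=\{0<3p\le q\le q_1\},\qquad
B=q_1^{\nu+\frac12-\gamma}|\log q_1|\lesssim1 .
\]
On the side $q=3p$ of $\Omega$, where $r=t/2$,
Proposition~\ref{prop:int} gives
\begin{equation}\label{eq:data}
|\partial^\alpha z|\lesssim q^{\nu+\frac12-|\alpha|}|\log q|
\lesssim Bq^{\gamma-|\alpha|}.
\end{equation}
We introduce the weights $\kappa_n=q^{-n}(q/p)^{(n-\gamma)_+}$. They
are nonincreasing in $p$ and satisfy
\begin{equation}\label{eq:kappa}
q^{-n}\le\kappa_n,\qquad\kappa_m\kappa_n\le\kappa_{m+n},\qquad
q^\gamma\kappa_n=\max(p^{\gamma-n},q^{\gamma-n}).
\end{equation}
We claim that, with constants independent of $q_1$,
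\begin{equation}\label{eq:claim}
|\partial^\alpha z|\lesssim Bq^\gamma\kappa_{|\alpha|}\qquad
\text{in }\Omega .
\end{equation}
By the Leibniz rule this implies
$|\partial^\alpha y|\lesssim Bq^{\gamma-1/2}\kappa_{|\alpha|}$, which
for $q_1=q$ is the desired estimate. We prove \eqref{eq:claim} by
induction on $|\alpha|$.

\medskip
{\bf Step 1:} {\em The case $\alpha=0$.}

\smallskip\noindent
Integrating the equation from the line $q=3p$ gives
\[
z(p,q)=z(q/3,q)-\int_p^{q/3}z_p(p',3p')\,dp'
-\int_{3p}^q\int_p^{q'/3}\Gamma(p',q')\,dp'\,dq' .
\]
The first two terms are $O(Bq^\gamma)$ by \eqref{eq:data}. For small
$\delta>0$ let $X$ be the maximum of $q^{-\gamma}|z|$ on the compact
set $\Omega\cap\{p\ge\delta\}$. On this set the double integral is
bounded by
\[
\frac34X\int_0^q(q')^\gamma\int_0^{q'/3}\frac{dp'}{(q'-p')^2}\,dq'
=\frac{3}{8\gamma}Xq^\gamma\le\frac34Xq^\gamma .
\]
Thus $X\le CB+\frac34X$, and $X\lesssim B$ uniformly in $\delta$.

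\medskip
{\bf Step 2:} {\em From order $n$ to order $n+1$.}

\smallskip\noindent
Assume \eqref{eq:claim} for $|\alpha|\le n$. As $\gamma>\frac12$ and
$B\lesssim1$, we have $|\partial^\alpha y|\lesssim\kappa_{|\alpha|}$
for these $\alpha$. The chain rule and \eqref{eq:kappa} give the same
bound for $\partial^\alpha[c(y)]$, and therefore
\[
|\partial^\alpha\Gamma|\lesssim Bq^{\gamma-2}\kappa_{|\alpha|},\qquad
|\alpha|\le n .
\]
A mixed derivative of $z$ of order $n+1$ is a derivative of $\Gamma$
of order $n-1$. It obeys \eqref{eq:claim} because
$q^{-2}\kappa_{n-1}\le\kappa_{n+1}$. For the two pure derivatives we
use
\begin{align*}
\partial_p^{n+1}z(p,q)&=(\partial_p^{n+1}z)(p,3p)
+\int_{3p}^q\partial_p^n\Gamma(p,q')\,dq',\\
\partial_q^{n+1}z(p,q)&=(\partial_q^{n+1}z)(q/3,q)
-\int_p^{q/3}\partial_q^n\Gamma(p',q)\,dp' .
\end{align*}
By \eqref{eq:data}, the boundary terms are $O(Bp^{\gamma-n-1})$ and
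$O(Bq^{\gamma-n-1})$, respectively. Since $\gamma\ne n+1$, the first
integral is bounded by a multiple of
\[
B\int_{3p}^q\big(p^{\gamma-n}+(q')^{\gamma-n}\big)\frac{dq'}{(q')^2}
\lesssim B\big(p^{\gamma-n-1}+q^{\gamma-n-1}\big).
\]
The second integral is $O(Bq^{\gamma-1}\kappa_n)$, as $\kappa_n$ is
nonincreasing in $p$. By \eqref{eq:kappa}, each of these quantities is
$O(Bq^\gamma\kappa_{n+1})$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

Let $0<t_0\le t_*/2$ and put $u^e=w$. This function is smooth for
$r<t$ and vanishes to third order on the axis. Let $n\ge0$ be the
largest integer strictly less than $\nu+\frac12$, and let $\gamma$ be
any number with
\[
\max(n,\tfrac12)<\gamma<\nu+\tfrac12 .
\]
Then $n<\gamma<n+1$, so Proposition~\ref{prop:cone} applies.

\medskip
{\bf Step 1:} {\em The local energy.}

\smallskip\noindent
Propositions~\ref{prop:int} and~\ref{prop:cone} show that for
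$0<r<t\le t_0$,
\[
|w_t|+|w_r|+\frac{|w|}r\lesssim t^{\nu-1}|\log t|\,
\Big(1-\frac rt\Big)^{-(1-\gamma)_+}.
\]
Since $(1-\gamma)_+<\frac12$, it follows that
\begin{equation}\label{eq:energy}
\calE_{\rm loc}(w)(t)\le\int_0^t\Big[w_t^2+w_r^2+\frac{w^2}{r^2}\Big]
\,r\,dr\lesssim t^{2\nu}|\log t|^2 .
\end{equation}
This is the energy bound in a), because $t\lambda=t^{-\nu}$. Next,
\eqref{eq:u0} gives
$\int_0^t(\partial_tu_0)^2\,r\,dr\lesssim t^{2\nu}|\log t|$. We combine
this with \eqref{eq:energy} and $|\sin u-\sin u_0|\le|w|$. As $t\to0$
we obtain, uniformly in $0<\rho\le t$,
\[
\calE(u;\rho)(t)=\int_0^\rho\sin(u_0)\,\partial_ru_0\,dr+o(1)
=\frac{2\lambda^2\rho^2}{1+\lambda^2\rho^2}+o(1).
\]
The choices $\rho=t$ and $\rho=A/\lambda(t)$ prove c).

\medskip
{\bf Step 2:} {\em H\"older regularity up to the cone.}

\smallskip\noindent
The remaining assertions are local in $t>0$. We therefore work on an
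interval $\delta\le t\le t_0$, and let constants depend on $\delta$
and $t_0$. By Proposition~\ref{prop:cone}, the derivatives of $w$ of
order at most $n$ are bounded, and those of order $n+1$ are
$O((t-r)^{\gamma-n-1})$. Take two points near the cone at a small
distance $d$. We connect them by decreasing $r$ by $d$ at both points
and joining the new points by a segment, on which $t-r\ge d$.
Integration along this path shows that the values of
$\partial^\alpha w$, $|\alpha|\le n$, at the two points differ by
$O(d^{\gamma-n})$. Hence $w$ extends to $r\le t$ as a $C^\gamma$
function. This completes the proof of a).

\medskip
{\bf Step 3:} {\em Extension of the data at time $t_0$.}

\smallskip\noindent
Let $z=r^{1/2}(u-\pi)$ as before, and put
$\psi_i(r)=\partial_t^iz(t_0,r)$ for $i=0,1$. Let $P_i$ be the Taylor
polynomial of $\psi_i$ of degree $n-i$ at $r=t_0$, with $P_1=0$ if
$n=0$. Then
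\[
|\partial_r^k(\psi_i-P_i)|\lesssim(t_0-r)^{\gamma-i-k},\qquad
t_0/2\le r<t_0,\quad k\ge0 .
\]
Indeed, for $k>n-i$ this follows from Proposition~\ref{prop:cone}, and
for smaller $k$ it follows by integration from $r=t_0$.

Near $t_0$ we split $\psi_i-P_i$ by a smooth dyadic partition of unity
into pieces supported where $t_0-r\asymp2^{-j}$. The $j$th piece has
$H^\ell(\R)$ norm $O(2^{-j(\gamma+\frac12-i-\ell)})$ for all integers
$\ell\ge0$, and by interpolation for all real $\ell\ge0$. These bounds
are summable when $\ell=s-i$ and $1\le s<\gamma+\frac12$. Hence the
function which equals $\psi_i$ for $r<t_0$ and $P_i$ for $r\ge t_0$ is
of class $H^{s-i}$ near $t_0$.

Fix $\eta\in C^\infty(\R)$ with $\eta=0$ on $(-\infty,\frac14]$ and
$\eta=1$ on $[\frac12,\infty)$. Products with $\eta$ are understood to
be zero wherever $\eta$ vanishes. We define functions on $\R$ by
\[
\Psi_i(r)=\begin{cases}\eta(r/t_0)\,\psi_i(r),&r<t_0,\\
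\eta(2-r/t_0)\,P_i(r),&r\ge t_0 .\end{cases}
\]
They are supported in $[t_0/4,2t_0]$ and do not depend on $\gamma$.
Letting $\gamma$ increase to $\nu+\frac12$, we find that
$(\Psi_0,\Psi_1)\in H^s(\R)\times H^{s-1}(\R)$ for all $1\le s<1+\nu$.

\medskip
{\bf Step 4:} {\em The solution outside the cone.}

\smallskip\noindent
We now write $\eta$ for $\eta(r/t)$. With $G$ as in \eqref{eq:z}, the
function
\[
K=(\partial_r^2-\partial_t^2)(\eta z)-\eta\,G(r,\eta z),\qquad
-\infty<r<t,
\]
is smooth and vanishes unless $t/4\le r\le t/2$. We extend it by zero
to $r\ge t$, and consider the one-dimensional Cauchy problem
\begin{equation}\label{eq:Z}
Z_{rr}-Z_{tt}=\eta\,G(r,Z)+K,\qquad(Z,Z_t)|_{t=t_0}=(\Psi_0,\Psi_1).
\end{equation}
On $[\delta,t_0]\times\R$ the nonlinearity has the form
$a_1f(a_2Z)+a_3Z$, where the coefficients $a_i(t,r)$ are bounded with
all their derivatives. In particular, it is globally Lipschitz in $Z$
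and vanishes at $Z=0$.

We recall the following facts for $s\ge1$, see for instance
\cite[Appendix~A]{Tao}. Multiplication by an $H^s(\R)$ function is
bounded on $H^\ell(\R)$ for $0\le\ell\le s$. If $F$ is smooth and
$F(0)=0$, then $Z\mapsto F(Z)$ is Lipschitz on bounded subsets of
$H^s(\R)$, and
\begin{equation}\label{eq:moser}
\|F(Z)\|_{H^s}\le C(F,s,\|Z\|_{L^\infty})\,\|Z\|_{H^s}.
\end{equation}
Thus for $1\le s<1+\nu$ the problem \eqref{eq:Z} has a unique local
solution with $(Z,Z_t)$ continuous in $H^s\times H^{s-1}$, which
persists as long as this norm is bounded. Since
$|\eta G(r,Z)|\lesssim|Z|$, the energy inequality and Gronwall's lemma
bound the $H^1\times L^2$ norm, and hence $\|Z\|_{L^\infty}$. By
\eqref{eq:moser} they then bound the $H^s\times H^{s-1}$ norm. So $Z$
exists on $[\delta,t_0]$. By uniqueness it does not depend on $s$ or
$\delta$, and it is therefore defined on $(0,t_0]\times\R$.

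The value $Z(t,r)$ is determined by the problem \eqref{eq:Z} in the
triangle
\[
\{(t',r'):t\le t'\le t_0,\ |r'-r|\le t'-t\},
\]
as one sees from d'Alembert's formula, the Lipschitz bound and
Gronwall's lemma. If $r<t$, this triangle lies in $\{r'<t'\}$, where
$\eta z$ solves \eqref{eq:Z} by the definition of $K$. Hence
$Z=\eta z$ for $r<t$. In the same way $Z=0$ for $r\ge3t_0$. We may
thus extend $u$ by setting
\[
u=\pi+r^{-\frac12}Z,\qquad r>t/2 .
\]
In this region \eqref{eq:Z} coincides with \eqref{eq:z}, so $u$ solves
\eqref{eq:wm} for all $r>0$.

It remains to pass to the map $U$. For $|r|<t$ the function $u$ is
smooth and odd in $r$. Then $r^{-1}\sin u$ and $\cos u$ are smooth and
even in $r$, so $U=(x\,r^{-1}\sin u,\cos u)$ is a smooth function of
$(t,x)$ for $|x|<t$. For $|x|>t/2$ polar coordinates are regular, and
$U=U_\infty$ for $|x|\ge3t_0$. There the continuity of
$(U-U_\infty,U_t)$ in $H^s\times H^{s-1}$ follows from that of
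$(Z,Z_t)$ by the product and composition rules recalled above. This
proves b), and with it Theorem~\ref{Main}. \qed

\end{document}
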